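# Reserve Demand and Interbank Bargaining: Anything Goes

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper characterizes the aggregate demand for reserves when heterogeneous banks trade over the counter. Banks are risk neutral, face one interest corridor, meet exogenously, and split every surplus equally. With one round of bargaining and atomless payment risk, demand slopes down. With $T\ge3$ rounds, consider any central range of rates that covers less than $1-2^{-T}$ of the corridor. A set of quantity–rate pairs is the demand of some market on this range if and only if it is compact and has a connected piece running from the lowest rate to the highest. The bound is sharp. No concave remuneration schedule with a floor and a ceiling restores the law of demand in all markets. A linear sliding scale does.

> [T]he aggregate demand for reserves—a crucial decision-making input for modern central banks. **Lagos and Navarro (2023)**

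## 1. Introduction

This paper asks what bank optimization implies about the relation between the policy rate and the quantity of reserves.

Lee (2024) argues that the two remain tied even when reserves are ample. In his model, identical banks with a convex cost of reserves trade in a centralized market, and each bank's holdings fall as the policy rate rises relative to the interest on reserves. The opposing view is that demand becomes flat, so that the central bank can move the quantity without moving the rate (Keister, Martin, and McAndrews, 2008). Both sides take a weakly downward-sloping curve for granted. Lee closes by asking how monetary transmission changes when banks differ and trade bilaterally.

I answer that question for the demand for reserves. The model joins the corridor payoffs of Poole (1968) to the search and bargaining of Afonso and Lagos (2015). There are four findings.

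1. In every market, the set of equilibrium quantity–rate pairs is compact and has a connected piece that crosses the range of rates. With $T$ rounds, a rate increase of at least $1-2^{-T}$ of the corridor cannot raise demand.
2. On any narrower central range, with $T\ge3$, compactness and crossing are the only restrictions. Three rounds thus allow arbitrary demand inside the middle seven-eighths of the corridor. Two rounds allow it on a smaller range.
3. A local, approximate version of this result holds in continuous time with uniform random matching.
4. Smoothing the corridor does not help. If the marginal rate on a bank's balance instead declines linearly, equilibrium is unique and demand slopes down on every trading network.

The second finding is the main result. Demand can slope upward, bend backward, contain isolated pieces, or fill a rectangle. The model has no income effects, private information, default, or choice of search effort. The cause is bargaining along intermediation chains. A bank holds reserves partly to improve fallback positions that it never reaches, which lets one bank influence another without being influenced in return. One-way influences can be wired together to solve arbitrary equations.

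**Related Literature** Three lines of work are closest. The first concerns interbank trade. Afonso and Lagos (2015) solve a dynamic market whose banks differ only in their balances. Armenter and Lester (2017) and Afonso, Armenter, and Lester (2019) allow richer heterogeneity with one round of matching. Bianchi and Bigio (2022, 2026) obtain closed forms by dividing positions into infinitesimal orders. Lagos and Navarro (2023) combine heterogeneity with repeated trade and compute a demand curve numerically. To my knowledge, no earlier work determines which curves such markets can produce.

The second line concerns bargaining in asset markets, following Duffie, Gârleanu, and Pedersen (2005). Üslü (2019) solves a stationary market with quadratic payoffs and heterogeneous meeting rates. Proposition 6 treats quadratic payoffs over a finite horizon on arbitrary networks. It is known that unrealized positions enter bargained payoffs (Stole and Zwiebel, 1996), that holdup compounds along chains (Wright and Wong, 2014), and that prior investments can be miscoordinated (Cole, Mailath, and Postlewaite, 2001). Geromichalos, Herrenbrueck, and Lee (2023) obtain upward-sloping asset demand from entry and increasing returns in matching, both absent here.

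The third line is the "anything goes" theory of Sonnenschein (1973), Mantel (1974), Debreu (1974), and Mas-Colell (1977). It relies on income effects and fails in quasi-linear competitive economies. The idea of making agents act as arithmetic gates comes from game theory (Datta, 2003; Daskalakis, Goldberg, and Papadimitriou, 2009). Here the gates must be built from efficient bilateral trades in a single asset.

Section 2 gives an example. Section 3 presents the model and the characterization. Section 4 treats robustness and policy, and Section 5 concludes. Proofs are in the Appendix.

## 2. Motivating Example

Measure the policy rate by its position $s\in(0,1)$ in the corridor. Banks choose opening balances at price $s$ and then bargain in two rounds.

A unit mass of lenders opens with $y$. Half stay out of the market and have marginal payoff $(1-y)/2$. The others receive an inflow of 10 and lend $y+10$ in round 2.

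Intermediaries have mass 2, open with $x$, and have closing payoff $G(a)=\frac12\min(a,10)$. In round 1, each lends 10 to a bank that opened with zero and met a rare outflow. In round 2, each meets a lender with probability $1/4$.

**Observation 1.** A bank values positions that it never holds.

A bank keeps half of each surplus, so it values reserves as if each trade took place with probability one half. Up to a constant, an intermediary's opening value is
$$\tfrac7{16}G(x)+\tfrac7{16}G(x-10)+\tfrac1{16}G(x+y)+\tfrac1{16}G(x+y+10).$$
The last term describes borrowing in round 2 after failing to lend in round 1. This never happens, yet it is the only nonlinear term near zero. The slope is $1/2$ for $x<-y$ and $15/32$ for $x>-y$. For $s$ between these numbers, intermediaries choose $x=-y$.

**Observation 2.** Influence can run one way.

Lenders meet only intermediaries that have already lent, and whose marginal payoff is therefore $1/2$. A lender's first-order condition is $s=(1-y)/4+1/8$, which does not involve $x$.

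**Observation 3.** Aggregate demand can slope upward.

Total reserves are $Q=y+2x=4s-3/2$ for $s\in(15/32,1/2)$.

## 3. Model

A continuum of risk-neutral banks is divided into finitely many classes $c$ with masses $n_c>0$. A day has a competitive opening market, $T$ rounds of bilateral trade, and a close. The balance after round $t$ must lie in $I_t=[-M_t,M_t]$, where $0<M_0\le\dots\le M_T$ and $t=0$ is the opening.

At the start of each round, a bank draws a state from a finite Markov chain started at its class. States describe a bank's contacts and payment risk. At the close, the bank faces a net outflow $\xi\in I_T$, which includes any reserve requirement. Its distribution depends on the final state $\omega$.

A closing surplus earns $i_r$ and a deficit costs $i_w>i_r$. Measure all rates net of $i_r$ and in units of $i_w-i_r$. The opening rate $i$ and the closing payoff become
$$s=\frac{i-i_r}{i_w-i_r},\qquad U_\omega(a)=E[\min(a-\xi,0)\mid\omega].\tag{1}$$
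Call a function *regular* if it is continuous and concave with slopes in $[0,1]$. The right derivative of $U_\omega$ is $\Pr(\xi>a\mid\omega)$. Up to constants, the possible payoffs are therefore exactly the regular functions on $I_T$.

### 3.1. The Interbank Problem

In round $t$, a bank in state $\omega$ meets a randomly drawn bank in state $\hat\omega$ with probability $\pi_t(\omega,\hat\omega)$, and otherwise is unmatched. The masses on the two sides of each kind of meeting are equal.

Partners observe each other's states and balances. They choose a loan and an interest payment by symmetric Nash bargaining. If their post-trade value functions are $V$ and $\hat V$, the joint value of a pooled balance $m$ is
$$(V\square\hat V)(m)=\max\{V(b)+\hat V(m-b):b,\,m-b\in I_t\}.$$
A bank that brings $a$ to a partner with $\hat a$ obtains
$$\tfrac12V(a)+\tfrac12(V\square\hat V)(a+\hat a)-\tfrac12\hat V(\hat a).\tag{2}$$
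An unmatched bank obtains $V(a)$. Set $V_T(\omega,\cdot)=U_\omega$, and let $V_{t-1}$ be the expectation of these expressions over the round-$t$ state and partner.

### 3.2. The Bank's Opening Problem

A bank of class $c$ takes the behavior of other banks as given and solves
$$\max_{a\in I_0}\;V_0(c,a)-sa.\tag{3}$$
If class $c$ chooses $a_c$, aggregate reserves are $Q=\sum_cn_ca_c$.

### 3.3. Equilibrium

A bank's history lists its class, its states, and, recursively, the histories of its partners. There are finitely many histories of positive mass, and their masses do not depend on behavior. An *allocation* assigns a balance to each history.

**Definition 1.** An *equilibrium at $s$* is an allocation such that, under the value functions it induces:

1. opening balances solve (3);
2. each pair divides its pooled balance so as to maximize joint value;
3. unmatched banks keep their balances.

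The *demand set* $\mathcal D$ consists of all equilibrium pairs $(Q,s)$. For $\varepsilon\in(0,1/2)$, let $J_\varepsilon=[\varepsilon,1-\varepsilon]$ and $\mathcal D_\varepsilon=\mathcal D\cap(\mathbb R\times J_\varepsilon)$.

**Definition 2.** A subset of a closed horizontal strip is *crossing* if it is compact and has a connected subset that meets both edges of the strip.

**Proposition 1.** *In every market, $\mathcal D_\varepsilon$ is crossing. In particular, an equilibrium exists at every $s\in(0,1)$.*

**Proposition 2.** *Let $(Q,s),(\tilde Q,\tilde s)\in\mathcal D$ with $\tilde s>s$. Then $\tilde Q\le Q$ if either (i) $\tilde s-s\ge1-2^{-T}$, or (ii) $T=1$ and all outflows are atomless.*

Part (i) reflects the weight $2^{-T}$ that a bank places on never trading. No behavior of other banks can alter that part of its value. The main result shows that theory imposes nothing more on any narrower central range.

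**Proposition 3 (Anything goes).**

*(i) Let $T\ge3$. Every crossing subset of $\mathbb R\times J_\varepsilon$ equals $\mathcal D_\varepsilon$ for some $T$-round market if and only if $\varepsilon>2^{-T-1}$.*

*(ii) There is an $\varepsilon_2<1/2$ such that every crossing subset of $\mathbb R\times J_{\varepsilon_2}$ equals $\mathcal D_{\varepsilon_2}$ for some two-round market.*

The equality is exact. Each point of the prescribed set is an equilibrium, and the market has no other equilibrium pair in the strip. The range without restrictions grows with the number of trading opportunities. With ten rounds and a corridor of 100 basis points, it comes within 0.05 basis points of each edge.

## 4. Robustness and Policy

### 4.1. Smooth Payoffs and Other Schedules

The exact construction uses kinked payoffs, but irregular demand does not depend on them. Call $r:\mathbb R\to\mathbb R$ a *bounded schedule* if it is concave and its slope falls from 1 at $-\infty$ to 0 at $+\infty$. It gives closing payoffs $E\,r(a-\xi)$. Examples are the corridor, tiered systems with declining rates, and smoothed corridors.

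**Proposition 4.** *Let $T\ge3$ and $\varepsilon>2^{-T-1}$, and fix any bounded schedule. Let $D$ be an arc that joins the two edges of $\mathbb R\times J_\varepsilon$ and otherwise lies in its interior. There are markets using this schedule, with smooth positive outflow densities on $I_T$, whose sets $\mathcal D_\varepsilon$ converge to $D$ in Hausdorff distance.*

Under the ordinary corridor, these markets have smooth and strictly concave payoffs.

### 4.2. Uniform Random Matching

Replace the rounds by a time interval $[0,1]$, with balances in $[-M,M]$. After the opening, each bank draws a permanent state, which is either idle or active. Idle banks do not trade. Each active bank meets a uniformly drawn active bank at Poisson rate $\alpha$. If $F_t$ is the distribution of states and balances among active banks, their values are bounded solutions of
$$V_t(\omega,a)=e^{-\alpha(1-t)/2}U_\omega(a)+\int_t^1\frac\alpha2e^{-\alpha(t'-t)/2}\,E_{F_{t'}}\Big[\big(V_{t'}(\omega)\square V_{t'}(\hat\omega)\big)(a+\hat a)-V_{t'}(\hat\omega,\hat a)\Big]dt'.\tag{4}$$
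In equilibrium, opening balances solve (3), and $F_t$ is generated by a trading rule that maximizes joint value. The rule is a symmetric function of the two banks' states and balances at each date, so identical banks do not trade.

**Proposition 5.** *Let $D\subset\mathbb R\times[-1,1]$ be crossing and let $\epsilon>0$. For every sufficiently small $\alpha>0$, there are such a market and a $d>0$ for which*
$$\{(Q,\tau):|\tau|\le1,\ (Q,\tfrac12+d\tau)\in\mathcal D\}$$
*is within Hausdorff distance $\epsilon$ of $D$. Every active state has a two-point outflow.*

A two-point outflow gives a constant valuation between two position limits, much as in Hugonnier, Lester, and Weill (2022). Arbitrary local shapes therefore need neither a designed network nor a designed order of meetings.

### 4.3. Implication for Monetary Transmission

By Proposition 3, a rate peg need not determine the quantity of reserves, and a quantity target need not determine the rate. Strictly decreasing curves and curves with flat stretches are both possible, so neither side of the debate follows from optimization alone. Given currency and deposits, the money multiplier inherits this freedom.

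Proposition 4 rules out a general remedy among concave schedules with bounded marginal rates. Consider instead a sliding scale, under which the marginal rate falls linearly in the closing balance. Declining remuneration has been proposed before (Holthausen, Monnet, and Würtz, 2008). A sliding scale makes closing payoffs quadratic.

**Proposition 6.** *Remove the balance limits, and let $U_\omega(a)=\beta_\omega a-C_\omega a^2/2$ with $C_\omega>0$. For any number of rounds, state process, and matching probabilities, there is exactly one equilibrium at each $s$. Demand is affine and strictly decreasing. If $C_\omega=C$ for all $\omega$, then $dQ/ds=-\sum_cn_c/C$.*

With a common scale, the central bank sets the slope of reserve demand without knowing the trading network.

## 5. Concluding Remarks

Once heterogeneous banks bargain repeatedly, a downward-sloping demand for reserves is a restriction on market structure and payoffs. Over most of the corridor, theory alone delivers only compactness and crossing.

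The results have limits. They concern one day's market and take the rest of the economy as given. The constructed markets are not calibrated, so they do not show that any estimated curve is wrong. I have not found the largest range for two rounds. The continuous-time result is approximate, and it uses infrequent meetings and a narrow range of rates. It remains open how irregular demand can be under uniform matching at realistic speeds.

## Appendix: Proofs

Additive terms that do not depend on a bank's own balance are omitted. Two facts are used throughout.

**(F1)** If $f$ and $g$ are regular, so is $f\square g$. Its slope exceeds $p$ on an initial interval whose length is the sum of the corresponding lengths for $f$ and $g$. Hence all value functions are regular. Moreover, if $\tilde f'\le f'+\delta$ and $\tilde g'\le g'+\delta$ almost everywhere, then $(\tilde f\square\tilde g)'\le(f\square g)'+\delta$ almost everywhere.

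**(F2)** Call a bank in its last meeting *rigid with target $k$* if its payoff is $\min(a-k,0)$. Let its partner have a regular value $f$. Since $\min(b,0)+f(m-k-b)\le f(m-k)$, it is optimal to leave the rigid bank with $k$ whenever this is feasible. It is the only optimum if the slopes of $f$ lie in $(0,1)$. The joint value is $f(m-k)$. By (2), a partner facing a rigid bank with balance $\hat a$ has value $\frac12f(a)+\frac12f(a+\hat a-k)$.

### Proof of Proposition 1

Browder (1960) shows the following. If $X$ is a box in Euclidean space and $\Psi:J_\varepsilon\times X\to X$ is continuous, then $\{(s,x):\Psi(s,x)=x\}$ has a connected component that projects onto $J_\varepsilon$.

Let $X$ be the box of all assignments of balances to histories, feasible or not. Value functions depend continuously on $x\in X$ in the supremum norm. Define $\Psi(s,x)$ by solving every opening and meeting problem, using the values and pooled balances given by $x$. In each problem, subtract from the objective the squared distance to the choice made in $x$. Unmatched banks are assigned their previous balance.

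Each maximizer is unique, and it is symmetric when two identical histories meet. By the maximum theorem, $\Psi$ is continuous. By concavity, its fixed points are exactly the equilibria. The fixed-point set is compact, and $\mathcal D_\varepsilon$ is its continuous image. ∎

### Proof of Proposition 2

**(i)** Let $\delta_t=1-2^{t-T}$. By (2) and induction, $V_t$ is the sum of two terms. One is $2^{t-T}$ times the expected closing payoff without further trade, which is the same in both equilibria. The other has slopes in $[0,\delta_t]$. Thus $\tilde V_1'\le V_1'+\delta_1$, and by (F1) the same holds for joint values in round 1.

Suppose $\tilde a_c>a_c$. Optimality gives
$$\delta_0\le\tilde s-s\le\tilde V_0'(c,\tilde a_c-)-V_0'(c,a_c+).$$
The right side is an average over round-1 events. By concavity, an event contributes at most $\delta_1<\delta_0$ if the bank is unmatched, or if its pooled balance is larger in the second equilibrium. Any other event contributes at most $(\delta_1+1)/2=\delta_0$. So only events of the last kind have positive probability.

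Every bank whose opening balance rises is therefore matched in round 1, in a pair whose total does not rise. Summing over pairs and unmatched banks gives $\tilde Q\le Q$.

**(ii)** Each $U_\omega'$ falls continuously from 1 to 0, so joint values are differentiable by (F1). Define a concave function of the opening balances by
$$\Phi=\int_{\text{unmatched}}U(a)+\frac12\int_{\text{matched}}U(a)+\frac12\int_{\text{pairs}}(U\square\hat U)(a+\hat a).$$
Then $\partial\Phi/\partial a_c=n_cV_0'(c,a_c)$, so every equilibrium maximizes $\Phi-sQ$. Adding the two optimality inequalities gives $(\tilde s-s)(\tilde Q-Q)\le0$. ∎

### Proof of Proposition 3

If $\varepsilon\le2^{-T-1}$, Proposition 2(i) excludes the segment from $(0,\varepsilon)$ to $(1,1-\varepsilon)$. It remains to construct markets.

The construction has six parts. Part 1 describes the target set by equations. Parts 2 and 3 make banks solve those equations. Part 4 lets the solution move aggregate reserves. Parts 5 and 6 assemble the markets.

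Throughout, $M_0\ge1$ and $M_t=2M_{t-1}+10$. All targets satisfy $|k|\le10$, so the trades in (F2) are feasible on and off the equilibrium path.

**Part 1 (From sets to equations).** Let $D$ be crossing. In the complement of $D$ in the strip, let $\mathcal L$ be the component containing the far left, and let $\mathcal R$ be the rest. Both are open, and $\mathcal L$ is path connected. A path from far left to far right meets every compact connected set joining the two edges. Hence the far right lies in $\mathcal R$. Using the maximum norm, put
$$g=\operatorname{dist}(\cdot,\mathcal R\cup D)-\operatorname{dist}(\cdot,\mathcal L\cup D).\tag{5}$$
This continuous function vanishes exactly on $D$. It is positive on the far left and negative on the far right.

A *circuit* with input $x_0\in[-1,1]$ is a system
$$x_v=f_v\Big(\sum_{u=0}^nB_{vu}x_u\Big),\qquad v=1,\dots,n,\tag{6}$$
where each $f_v:\mathbb R\to[-1,1]$ is continuous and nondecreasing.

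**Lemma 1.** *Let $\gamma$ be continuous on $[-1,1]^2$, with $\gamma(x_0,-1)>0>\gamma(x_0,1)$ for all $x_0$. There is a circuit in which $(x_0,x_1)$ extends to a solution exactly when $\gamma(x_0,x_1)=0$. One may take $|B_{vu}|\le1$ and $n$ independent of $\gamma$.*

*Proof.* By Kolmogorov (1957),
$$\gamma(x_0,x_1)=\sum_{q=1}^5\chi_q\big(\chi_{q0}(x_0)+\chi_{q1}(x_1)\big)$$
for continuous functions of one variable. By Bary (1930), every continuous function on a compact interval is a sum of three functions, each a composition of two absolutely continuous functions. An absolutely continuous function is a difference of two continuous nondecreasing functions.

So $\gamma$ is computed in a fixed number of steps, each applying a continuous nondecreasing function to a linear combination of earlier results. Rescale each result into $[-1,1]$, and absorb the size of the coefficients into the functions. Finally, require $x_1$ to be the projection of $x_1+\gamma$ on $[-1,1]$. Given the signs at $x_1=\pm1$, this holds exactly when $\gamma=0$. ∎

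**Part 2 (A one-way link).** Let $\psi_1(z)=-|z|$. Let $\psi_2$ equal $-z^2/2$ on $[-3,3]$ and follow its tangents outside. For $\psi\in\{\psi_1,\psi_2\}$, put
$$G(a)=a/2+\psi(a-10)/10.$$
This function has slopes in $[0.2,0.8]$ and is affine on $(-\infty,7]$.

Suppose groups $v,u,w$ hold balances $x_v,x_u,x_w\in[-1,1]$, and a group $\emptyset$ holds zero. The groups need not be distinct. A *link* $(v;u,w;\psi)$ places equal masses of banks in four states over two consecutive rounds. These banks have no later meetings.

| Role | Group | Payoff | First partner | Second partner |
|---|---|---|---|---|
| Intermediary | $v$ | $G(a)$ | Borrower | Collector |
| Borrower | $\emptyset$ | $\min(a-10,0)$ | Intermediary | None |
| Collector | $u$ | $\min(a+5,0)$ | Donor | Intermediary |
| Donor | $w$ | $\min(a+5,0)$ | Collector | None |

**Lemma 2.** *As functions of a bank's own initial balance $x\in[-1,1]$, the collector's and donor's values are affine. The intermediary's value is an affine function plus $\psi(x+x_u+x_w)/40$. The slopes of the affine parts depend only on $\psi$.*

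*Proof.* Let $b$ and $b'$ be the collector's and intermediary's balances after the first round. By (F2), their values at that point are
$$f(a)=\tfrac12\min(a+5,0)+\tfrac12G(a+b'+5)\quad\text{and}\quad\tfrac12G(a)+\tfrac12G(a+b+5).$$
Both have slopes in $(0,1)$. Applying (F2) to the first round forces $b=x_u+x_w+5$ and $b'=x_v-10$.

It follows that $f$ is affine on $[-5,11]$. The collector's initial value is $\frac12f(x)+\frac12f(x+x_w+5)$, and the donor's is $\frac12\min(x+5,0)+\frac12f(x+x_u+5)$. Both are affine. The intermediary's initial value is
$$\tfrac14\big[G(x)+G(x-10)+G(x+x_u+x_w)+G(x+x_u+x_w+10)\big].$$
The first three arguments are at most 3, and the last term gives the claim. ∎

**Part 3 (Banks solve a circuit).** Take a circuit with $|B_{vu}|\le2$. For $v\ge1$, let $F_v$ be an antiderivative of $f_v$ and put
$$\phi_v(x)=\min_{|z|\le2n+4}\,[F_v(z)-xz].$$
This function is concave and $(2n+4)$-Lipschitz. For $|z|<2n+4$, we have $\phi_v(x)+xz\le F_v(z)$, with equality exactly when $x=f_v(z)$. Thus
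$$\arg\max_{x\in[-1,1]}\,[\phi_v(x)+xz]=\{f_v(z)\}.\tag{7}$$

For each $v=0,\dots,n$, create a group $v$ and a mirror group $\bar v$, each of mass $N$. Set $\phi_{\bar v}=0$. The function $\phi_0$ is specified later. A link of weight $\nu$ uses mass $\eta\nu N$ in each role, and members of a group draw their roles at random. Create these links:

- for each $v$, a link $(\bar v;v,\emptyset;\psi_1)$ of weight 1;
- for each $B_{vu}>0$, a link $(v;\bar v,\bar u;\psi_2)$ of weight $B_{vu}$;
- for each $B_{vu}<0$, a link $(v;\bar v,u;\psi_2)$ of weight $|B_{vu}|$.

Parts 5 and 6 each add one link of weight at most 1. The remaining fraction $1-O(\eta)$ of each group is idle, where the constant depends only on $n$.

Give idle banks slope 1 below $-1$ and slope 0 above 1. On $[-1,1]$, choose their payoff to offset the affine terms of Lemma 2, so that each group $j$ has expected value
$$W_j(x)=\frac x2+\frac\eta{40}\Big[\phi_j(x)+\sum_{(j;u,w;\psi)}\nu\,\psi(x+x_u+x_w)\Big].\tag{8}$$
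The required idle slopes are $1/2+O(\eta)$, so the payoff is regular for small $\eta$.

Suppose each group chooses its balance at the price $1/2+\eta\tau/40$, where $|\tau|\le1/2$. Whatever others do, $W_j'\ge1-O(\eta)$ below $-1$ and $W_j'\le O(\eta)$ above 1. So all choices lie in $[-1,1]$, and (8) applies.

A mirror maximizes $-|x+x_v|-\tau x$, so $x_{\bar v}=-x_v$. For $v\ge1$, the sum in (8) is then concave and differentiable, with derivative $\sum_uB_{vu}x_u$ at $x=x_v$. Replacing it by its tangent there does not change whether $x_v$ is optimal. By (7), the choices of these groups are optimal if and only if
$$x_{\bar v}=-x_v\quad(v\ge0),\qquad x_v=f_v\Big(\sum_uB_{vu}x_u-\tau\Big)\quad(v\ge1).\tag{9}$$

Banks that must open with zero are drawn from one *passive* class. Make this class so large that a fraction less than $\varepsilon$ has any role, and leave the rest idle with payoff $\min(a,0)$. Its marginal value exceeds $1-\varepsilon$ below zero and is less than $\varepsilon$ above zero. It therefore opens with zero at every $s\in J_\varepsilon$.

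**Part 4 (Moving aggregate reserves).** Let $T\ge3$ and $\varepsilon>2^{-T-1}$. Put $s^*=\max(1-\varepsilon,7/8)$, which is less than $1-2^{-T-1}$. Choose $\lambda\in(0,1)$ with
$$1-(1-\lambda/2)2^{-T}>s^*.\tag{10}$$
Let $\kappa=1/4$ and $\ell(a)=-\sigma\log(1+e^{-a/\sigma})$, with $\sigma>0$ small.

Create a class $A$ of mass $n_A$ and a class $P$ of mass $\lambda n_A$. In round 1, each of these banks draws a sign $\pm$ with equal probability. An $A$-bank has payoff $\ell(a\mp\kappa)$. A $P$-bank is rigid with target $\mp\kappa$ and meets an $A$-bank of the same sign in round 1. In each later round, every $A$-bank meets a rigid *customer* with target 0 and balance $-z$, where $z\in[-1,1]$.

By (F2), an $A$-bank's value after round 1 is $\Gamma(a\mp\kappa)$, where
$$\Gamma(a)=2^{1-T}\sum_{j=0}^{T-1}\binom{T-1}{j}\ell(a-jz).$$
If $A$ and $P$ open with $x$ and $y$, their opening values are
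$$\Big(1-\frac\lambda2\Big)\frac{\Gamma(x-\kappa)+\Gamma(x+\kappa)}2+\frac\lambda2\Gamma(x+y),\tag{11}$$
$$\frac{\min(y+\kappa,0)+\min(y-\kappa,0)}4+\frac12\Gamma(x+y).\tag{12}$$

Let $\Phi(x,y)$ be (11), plus $\lambda$ times the first term of (12), minus $s(x+\lambda y)$. This function is strictly concave, and its only nondifferentiable term depends on $y$ alone. Hence the two classes optimize exactly when $(x,y)$ maximizes $\Phi$.

The identity $x+\lambda y=(1-\frac\lambda2)x+\frac\lambda2y+\frac\lambda2(x+y)$ shows that $\Phi\to-\infty$ at infinity for $s\in(0,1)$. Its maximizer over $\mathbb R^2$ is therefore unique and continuous in $(z,s)$. Take $M_0$ large enough to contain it for all $(z,s)\in[-1,1]\times J_\varepsilon$. Let $h(z,s)=x+\lambda y$ at the maximizer. By revealed preference, $h$ is nonincreasing in $s$.

**Lemma 3.** *For small $\sigma$, $h(-1,s)<0<h(1,s)$ for all $s\in J_\varepsilon$.*

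*Proof.* Let $z=1$ and $\delta=(1-\lambda)\kappa$. As $\sigma\to0$, we have $\Gamma'(-\delta)\to1$ and $\Gamma'(2\kappa)\to1-2^{1-T}$. By (10), we can fix $\sigma$ with two properties. First, $\Gamma'(-\delta)>s^*$. Second, the slope of (11) in $x$ exceeds $s^*$ whenever $x\le\kappa-\delta$ and $x+y\le-\delta$.

Suppose $x+\lambda y\le0$ at $s=s^*$. If $y>-\kappa$, the slope of (12) is at most $3/4<s^*$, which is impossible. So $y\le-\kappa$, and
$$x+y=(x+\lambda y)+(1-\lambda)y\le-\delta.$$
If $y<-\kappa$, the slope of (12) exceeds $s^*$, which is also impossible. So $y=-\kappa$ and $x\le\lambda\kappa=\kappa-\delta$. The slope of (11) then exceeds $s^*$, a contradiction.

Hence $h(1,s)\ge h(1,s^*)>0$ on $J_\varepsilon$. Both $\ell$ and $\min(\cdot,0)$ satisfy $f(-a)=f(a)-a$. This gives $h(-z,1-s)=-h(z,s)$ and the other inequality. ∎

**Part 5 (Three or more rounds).** Let $D\subset\mathbb R\times J_\varepsilon$ be crossing. Define
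$$s(x_0)=\tfrac12+(\tfrac12-\varepsilon)x_0,\qquad\mathcal Q(x_0,x_1)=-x_0+n_Ah(x_1,s(x_0)).$$
By Lemma 3 and compactness, we can fix $n_A$ so large that, for all $x_0$, the number $\mathcal Q(x_0,-1)$ lies to the left of all of $D$ and $\mathcal Q(x_0,1)$ lies to its right. Apply Lemma 1 to
$$\gamma(x_0,x_1)=g\big(\mathcal Q(x_0,x_1),s(x_0)\big).$$

Build the groups of Part 3 from passive banks, with $\eta<\varepsilon$. In round 1, each member meets a passive dealer who has payoff $a/2$ and no later meetings. The pair maximizes $W_j(x)-x/2$, so $\tau=0$. Roles are drawn in round 2, and the links occupy rounds 2 and 3.

*The input.* Add a class $S$ of mass 1 that is unmatched in round 1. Set $\phi_0=0$ and add the link $(0;S,\emptyset;\psi_1)$ with weight $1/N$, where $N\ge1$. It uses a fraction $\eta$ of $S$.

By Lemma 2, the payoff of the idle members can be chosen so that $V_0'(S,x)=\frac12-(\frac12-\varepsilon)x$ on $[-1,1]$. Give them slopes 1 and 0 to the left and right of that interval. Since $\eta<\varepsilon$, this payoff is regular and $x_S\in[-1,1]$. Group 0 chooses $x_0=-x_S$, so $s=s(x_0)$.

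*The output.* Draw the customers of Part 4 from group $\bar1$, in place of some idle banks. They make up a fraction $\eta'=(T-1)n_A/N$ of the group. After rescaling the idle payoff on $[-1,1]$, they add to (8) a term with slopes in $[0,\eta']$. Choose $N$ so that $\eta'<\eta/40$. The kink in (8) still makes $x_{\bar1}=-x_1$ the unique optimum, so $z=x_1$.

Now consider any equilibrium with $s\in J_\varepsilon$. It has $s=s(x_0)$, and (9) shows that $x$ solves the circuit. Only $S$, $A$, and $P$ can open with nonzero balances, so $Q=\mathcal Q(x_0,x_1)$. By Lemma 1, $g(Q,s)=0$. Thus $(Q,s)\in D$.

Conversely, let $(Q,s)\in D$ and choose $x_0$ with $s(x_0)=s$. By continuity, some $x_1$ has $\mathcal Q(x_0,x_1)=Q$. By Lemma 1, this pair extends to a solution of the circuit. Together with the opening balances and trades described above, that solution satisfies Definition 1. Hence $\mathcal D_\varepsilon=D$.

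**Part 6 (Two rounds).** The number $n$ in Lemma 1 is universal, so the $\eta$ of Part 3 can be fixed before $D$ is given. Put $\varepsilon_2=1/2-\eta/80$. Make each group of Part 3 a class that chooses its balance at the opening, where $s=1/2+\eta\tau/40$. The links occupy rounds 1 and 2.

Set $\phi_0(x)=-x^2/4$, so that $x_0=-2\tau$. Add a second mirror of group 1. Groups cancel against their mirrors in the aggregate, leaving $Q=-Nx_1$. For large $N$, apply Lemma 1 to
$$\gamma(x_0,x_1)=-g\big(-Nx_1,\ \tfrac12-\eta x_0/80\big).$$
Build the links with $B_{v0}-1/2$ in place of $B_{v0}$. This cancels $-\tau$ in (9). Equilibria are then exactly the solutions of the circuit, and $\mathcal D_{\varepsilon_2}=D$. ∎

### Proof of Proposition 4

Take a market with $\mathcal D_\varepsilon=D$ from Proposition 3. Approximate each outflow $\xi$ in distribution by outflows $\xi_k$ with smooth positive densities on $I_T$. Let market $k$ have schedule $r$, outflows $k\xi_k$, limits $kM_t$, and masses $n_c/k$.

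Measuring balances and payoffs in units of $k$ restores the original masses and limits without changing $(Q,s)$. The payoffs become $E\,r(k(a-\xi_k))/k$. They are regular and converge uniformly to $E\min(a-\xi,0)$.

Values are jointly continuous in payoffs and allocations, so limits of equilibria are equilibria. Thus $\mathcal D^k_\varepsilon$ eventually lies in any given neighborhood of $D$.

By Proposition 1, each $\mathcal D^k_\varepsilon$ contains a compact connected set joining the two edges. Every subsequence of these sets has a Hausdorff limit point. That limit is a connected subset of the arc containing both endpoints, so it is the whole arc. ∎

### Proof of Proposition 5

**Part 1 (Gates).** Fix an integer $m>\max(1,3/\epsilon)$. Replace $D$ by the union of the closed $1/m$-grid squares in the strip that meet it. The function (5) is now built from the coordinates and constants by sums, negations, and maxima.

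A *gate* sets $x_v$ equal to the projection of $-x_u-x_w$ on a compact interval $X_v$. A constant is a variable with a one-point interval and no gate. On bounded inputs, gates compute sums, negations, and positive parts, and hence maxima. Close the loop as in Lemma 1. This gives a finite system with input $x_0\in X_0=[-1,1]$ in which $(x_0,x_1)$ extends to a solution exactly when $(x_1,-x_0)\in D$. Let $K\ge1$ bound all the intervals.

Assign a strength $\Delta_v>0$ to each gate and a mass $n_v>0$ to each variable. Let $\Lambda_v$ be the total strength of the gates that use $v$, counted with multiplicity. We can arrange that some variable $o$ copies $x_1$, and that
$$2\Delta_v>\Lambda_v+n_v\ \text{ for every gate},\qquad\Lambda_0<\frac{n_0}m,\qquad n_o=1,\qquad K\sum_{v\ne o}n_v<\frac1m.\tag{13}$$
This takes four steps.

1. Give the original gates strength 1. Pass each output through $2j$ negations with strengths $3/2,\dots,(3/2)^{2j}$. For large $j$, every gate has $2\Delta_v>\Lambda_v$.
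2. Set $n_0=1/(2Km)$. Scale all strengths down until $\Lambda_0<n_0/m$.
3. Attach to $x_1$ a chain with an even number of negations, ending in $o$. Its strengths start small enough to preserve the inequalities, grow by the factor $3/2$, and end above 1.
4. Set $n_o=1$ and make the remaining masses small.

**Part 2 (The market).** Each variable $v$ is a class of mass $n_v$. A gate $v$ with inputs $u,w$ has three active states, each of mass $\rho$. These are a *low* state from class $v$, a *middle* state from $u$, and a *high* state from $w$. Let $\mu$ be the share of each state among active banks.

An active state's payoff has slope 1 below $-L$, slope $p$ on $(-L,H)$, and slope 0 above $H$. Choose distinct valuations $p\in(0,1)$ such that, in each gate,
$$p_{\rm high}-p_{\rm low}=\beta\Delta_v,\qquad p_{\rm high}-p_{\rm mid}=\zeta.$$
Here $\beta>0$ is fixed, and $\zeta>0$ will be small. Let the numbers $L$ and $H$ be $K$ times distinct positive powers of 100, except that in each gate
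$$H_{\rm high}=L_{\rm mid}+L_{\rm low}.\tag{14}$$
Take $M$ larger than all of them.

Idle banks of class $v$ have slope 1 to the left of $X_v$ and slope 0 to its right. For small $\rho$ and $s\in[1/4,3/4]$, class $v$ therefore opens in $X_v$.

**Part 3 (Trades).** Given $F$, equation (4) is a contraction in the supremum norm when $3\alpha/2<1$, and it preserves regularity. Its solution is thus regular, and the equation gives $|V_t'-U'|\le\alpha$.

Let $2\alpha$ be smaller than every gap among 0, 1, and the valuations. When different states meet, the bank with the lower valuation then lends until it reaches $-L$ or its partner reaches $H$. When equal states meet, both stay in $[-L,H]$, and an equal split is optimal. For any opening balances in the intervals $X_v$, these rules define $F_t$ through the finite random tree of past meetings. They therefore give an equilibrium of the trading session.

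The right derivative of the joint value is the right derivative of one bank's value at its new balance. Call this bank the *holder*. It is the borrower if
$$a+\hat a<H_{\rm borrower}-L_{\rm lender},\tag{15}$$
and the lender otherwise. For equal states, take either bank at the average balance.

Now differentiate (4) and iterate. The right derivative $V_0'(\omega,a)$ is the expected valuation $p$ of the final holder in the following process. The current holder meets partners at rate $\alpha/2$, while those partners' pasts are generated by meetings at rate $\alpha$. The holder's balance always stays in $[-L,H)$.

**Part 4 (Marginal values).** The probability of a pattern of meetings and states does not depend on balances. Patterns with three or more meetings, counting partners' pasts, have total probability $O(\alpha^3)$.

In a shorter pattern, each test (15) compares a combination of opening balances, of size at most $3K$, with a combination of limits. The latter is either $H-L$ or a signed sum of three limits, and it is a multiple of $100K$. By uniqueness of base-100 expansions, it vanishes only in case (14). Every other test has an outcome that is independent of opening balances.

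Case (14) requires the three states of one gate, with the high state in the second meeting. The outcome depends on the sign of the sum $\Sigma$ of the three opening balances. There are two possibilities.

- The second meeting is with the middle state. The final valuation then varies by only $\zeta$.
- The high state first takes all the middle state's reserves and then meets the low state. The final valuation is $p_{\rm high}$ if $\Sigma<0$, and $p_{\rm low}$ otherwise.

Seen from the low state, the second pattern has probability $\alpha^2\mu^2/4+O(\alpha^3)$, because its first meeting belongs to the partner's past. Seen from either other state, both meetings involve the holder, and the probability is $\alpha^2\mu^2/8+O(\alpha^3)$.

Put $\theta=\alpha^2\mu^2\beta/16$. For $|a|\le K$ and a state $\omega$ of gate $v$, we obtain
$$V_0'(\omega,a)=\bar p_\omega-\theta\big[k_\omega\Delta_v\operatorname{sgn}\Sigma+O(\zeta+\alpha)\big].$$
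Here $k_\omega=2$ for the low state and $k_\omega=1$ otherwise. The sum $\Sigma$ uses the bank's own balance $a$, and $\operatorname{sgn}0=1$. The constant $\bar p_\omega$ and the error bound are independent of opening balances and of the trading equilibrium.

**Part 5 (The opening).** Let $d=\rho\theta$ and $s=1/2+d\tau$. Choose idle slopes on $X_v$ to offset the constants $\bar p_\omega$, adding a linear decline for class 0. For small $\rho$ these payoffs are regular, and they give
$$\frac{n_v}d\big(V_0'(v,x)-s\big)=\begin{cases}-2\Delta_v\operatorname{sgn}(x+x_u+x_w)-n_v\tau+e_v,&v\text{ a gate},\\-n_0(x+\tau)+e_0,&v=0,\end{cases}$$
where $|e_v|\le\Lambda_v+O(\zeta+\alpha)$.

Take $\zeta$ small and then $\alpha$ small. By (13), for $|\tau|\le1$, each gate class has a unique optimum, which is given by its gate equation. Also $|x_0+\tau|<1/m$ and $|Q-x_1|<1/m$. So every equilibrium pair $(Q,\tau)$ is within $1/m$ of $D$.

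Conversely, take $(x_1,-x_0)\in D$ with $|x_0|\le1-1/m$. Extend it to a solution of the gates, and use the trading equilibrium of Part 3. By concavity, some $\tau$ makes $x_0$ optimal. It satisfies $|\tau+x_0|<1/m$, so $|\tau|\le1$ and all other classes optimize too.

Every point of $D$ is within $1/m$ of such a pair $(x_1,-x_0)$. Including the grid error, the Hausdorff distance is at most $3/m$. ∎

### Proof of Proposition 6

By induction, $V_t$ is quadratic, with a curvature $C_t=-V_t''>0$ that does not depend on the allocation. A meeting between post-trade curvatures $C$ and $\hat C$ gives the pre-trade curvature
$$C^-=\frac C2+\frac{C\hat C}{2(C+\hat C)}\le C.$$
The equilibrium conditions therefore form a square linear system in the balances.

Take solutions at $s$ and $\tilde s$. For each history, let $a_t$ denote the difference in balances, and $y_t$ the difference in marginal values at those balances. Integrating over banks, define
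$$\mathcal E_t=-\int\Big(y_ta_t+\frac14C_ta_t^2\Big).$$
Given a history through round $t-1$, the terms $y_{t-1}$ and $C_{t-1}$ are averages of their pre-trade counterparts over round-$t$ events. So $\mathcal E_{t-1}-\mathcal E_t$ can be computed meeting by meeting. Unmatched banks contribute zero.

Consider a pair with pre-trade differences $a,\hat a$ and post-trade differences $a+q,\hat a-q$. Both banks have the same post-trade marginal difference $y$. By (2), their pre-trade marginal differences are $y+Cq/2$ and $y-\hat Cq/2$. The pair contributes
$$-\frac q2(Ca-\hat C\hat a)+\frac14\Big[C(a+q)^2+\hat C(\hat a-q)^2-C^-a^2-\hat C^-\hat a^2\Big].$$
The cross terms cancel, so this is at least $(C+\hat C)q^2/4$.

At the close, $y_T=-C_Ta_T$, so $\mathcal E_T\ge0$. At the opening, $y_0=\tilde s-s$. Summing over rounds gives
$$-(\tilde s-s)(\tilde Q-Q)\ \ge\ \frac14\int C_0a_0^2+\frac14\sum_t\int_{\text{pairs}}(C+\hat C)q^2.\tag{16}$$

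If the left side is zero, all opening differences and all trade differences vanish. Apply this with every $\beta_\omega=0$ and $s=\tilde s=0$. It shows that the homogeneous system has only the zero solution. Equilibrium therefore exists, is unique, and is affine in $s$.

If $\tilde s\ne s$, the two allocations differ. The right side of (16) is then positive, so demand is strictly decreasing.

Finally, let $C_\omega=C$ for all $\omega$. Adding $k$ to every balance lowers every marginal value by $Ck$ and leaves all trades optimal. By uniqueness, this is the equilibrium at $s-Ck$, which gives the stated slope. ∎
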